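\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Sharp blow-up thresholds in two species chemotaxis models\\ on bounded heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We ask when Lotka--Volterra competition prevents blow-up in a parabolic-parabolic-elliptic chemotaxis system for two species. The habitat is any smooth bounded domain of dimension $n\ge3$, and the kinetic coefficients may depend on time and space. We first give a pointwise condition for global existence. Next, we construct solutions that blow up at a prescribed time and place. Then we show that the two results meet. In particular, for species of equal chemotactic sensitivity we find the exact critical sensitivity, for all diffusion rates. It can be smaller than the critical sensitivity of either species alone. Finally, when the diffusion rates are also equal, we find the critical sensitivity for solutions in which both species are present. It is determined by the Nash equilibria of the competition matrix and can exceed the first threshold by any factor. Thus an arbitrarily small population of a competitor can prevent blow-up.

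\section{Introduction and statements of the main results}

Many organisms move up the gradient of a chemical that they produce themselves. In the model of Keller and Segel \cite{KS}, this feedback can make the population density infinite in finite time. Competition for resources opposes crowding, and a central question about chemotaxis models with growth is which effect wins. Consider one species with sensitivity $\chi$, damping $-\mu u^2$ and a normalized elliptic signal equation. Tello and Winkler \cite{TW07} proved boundedness for $\mu>\frac{n-2}{n}\chi$, and Kang and Stevens \cite{KaS} proved global existence at equality. After partial results in \cite{Win18,Fu}, Liu, Wang and Zhou \cite{LWZ} showed that this constant is optimal for the corresponding equation on $\R^3$.

Populations seldom live alone, or in a uniform habitat. We therefore study the system
\begin{equation}\label{sys}
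\begin{cases}
u_t=d_1\Delta u-\chi_1\nabla\cdot(u\nabla w)+u\big(a_0(t,x)-a_1(t,x)u-a_2(t,x)v\big),&x\in\Omega,\\
v_t=d_2\Delta v-\chi_2\nabla\cdot(v\nabla w)+v\big(b_0(t,x)-b_1(t,x)u-b_2(t,x)v\big),&x\in\Omega,\\
0=d_3\Delta w+ku+lv-\lambda w,&x\in\Omega,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $d_i,k,l,\lambda>0$ and $\chi_1,\chi_2\ge0$. The functions $a_i,b_i$ are smooth on $\R\times\bar\Omega$, are bounded together with all their derivatives, and have positive infima.

Without chemotaxis, all nonnegative solutions are global and bounded. With chemotaxis and constant coefficients, successively weaker sufficient conditions for boundedness have been found; see \cite{TW12,STW,BLM,Miz,Wang}. Issa and Shen \cite{IS} treated variable coefficients and studied persistence, coexistence and extinction under such conditions. They observed that there is no blow-up for $n\le2$ and left open whether all solutions are global in general \cite[Remark 1.1(3)]{IS}. Mizukami, Tanaka and Yokota \cite{MTY} obtained blow-up for subquadratic competition terms and for a variant with a simplified signal equation. As Kohatsu and Lankeit \cite{KL} point out, these results do not cover \eqref{sys}, for which they proved that transient large densities occur. Our aim is to show that solutions of \eqref{sys} can blow up, and to determine when.

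We assume $n\ge3$ and put
\[
\theta=\frac{n-2}{n},\qquad A=\begin{pmatrix}a_1&a_2\\ b_1&b_2\end{pmatrix}.
\]
After rescaling $u$ and $v$, we may and do take $d_3=k=l=1$. For general values, replace $(a_1,a_2,b_1,b_2)$ in all conditions below by $d_3(a_1/k,a_2/l,b_1/k,b_2/l)$.

Nonnegative data $u_0,v_0\in C(\bar\Omega)$ at a time $t_0$ determine a unique nonnegative classical solution on a maximal interval $[t_0,T)$, and $u+v$ is unbounded if $T<\infty$ \cite[Lemma 2.1]{IS}. By a \emph{solution} we always mean one of these. It \emph{blows up} if $T<\infty$. We say that $A$ \emph{absorbs} a pair of numbers $(c_1,c_2)$ if
\begin{equation}\label{absorb}
a_1\ge c_1,\qquad b_2\ge c_2,\qquad (a_1-c_1)(b_2-c_2)\ge(c_1-a_2)_+(c_2-b_1)_+.
\end{equation}
This property is preserved when $c_1$ or $c_2$ decreases. Our first theorem concerns global existence.

\begin{theorem}[Global existence]\label{T1}\leavevmode
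\begin{itemize}
\item[(1)] If $A$ is constant and absorbs $(\theta\chi_1,\theta\chi_2)$, then every solution is global.
\item[(2)] If there is $\epsilon>0$ such that $A(t,x)$ absorbs $(\theta\chi_1+\epsilon,\theta\chi_2+\epsilon)$ for all $(t,x)$, then every solution is global and bounded.
\end{itemize}
\end{theorem}

\begin{remark}
Each of the hypotheses (H1)--(H3) of \cite{IS} implies that of part (2), which compares the coefficients point by point rather than through their infima. The proof refines the $L^p$ method of \cite{TW07,Miz,Wang}. The interest of this particular condition is that it turns out to be sharp.
\end{remark}

To state the blow-up result, write $|z|=z_1+z_2$ for $z\in[0,\infty)^2$ and set
\[
G=\begin{pmatrix}\chi_1-a_1&\chi_1-a_2\\ \chi_2-b_1&\chi_2-b_2\end{pmatrix},\qquad
\bar\mu=\frac{a_1b_2-a_2b_1}{a_1+b_2-a_2-b_1}.
\]
The following hypotheses concern the values of the coefficients at a single point.

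\smallskip\noindent{\bf (B1)} $a_1<\theta\chi_1$, $\chi_2\le\chi_1$ and $\chi_2-b_1<\chi_1-a_1$. In this case let $z=(1/(\chi_1-a_1),0)$.

\smallskip\noindent{\bf (B2)} $\chi_1=\chi_2$, $a_1>b_1$, $b_2>a_2$ and $\bar\mu<\theta\chi_1$. In this case let $z$ be the multiple of $(b_2-a_2,a_1-b_1)$ with $|z|=1/(\chi_1-\bar\mu)$, so that $Gz=(1,1)$.

\smallskip\noindent{\bf (B3)} $G_{12},G_{21}>0$, there is a positive vector $z$ with $Gz=(1,1)$, and for some integer $j\ge1$ the larger eigenvalue $\beta$ of
\[
\frac{|z|}{n}\diag(\chi_1,\chi_2)+\frac1{2j}\diag(z_1,z_2)\,G
\]
satisfies $\max\{\chi_1,\chi_2\}|z|/n<\beta<1/2$.

\begin{theorem}[Blow-up]\label{T2}
Suppose that (B1), (B2) or (B3) holds at $(t_*,x_*)\in\R\times\Omega$. There are $\beta\in(1/n,1/2)$, $\sigma>0$ and a smooth radial function $Q:\R^n\to\R^2$ with $Q(0)=z$ that have the following property. For all nonnegative $g_1,g_2\in C^\infty(\bar\Omega)$ and all $\epsilon>0$, there are $t_0\in(t_*-\epsilon,t_*)$ and smooth data $u_0\ge g_1$, $v_0\ge g_2$, within $\epsilon$ of $(g_1,g_2)$ in $L^1(\Omega)$, whose solution blows up at $T=t_*$. It is bounded outside every neighborhood of $x_*$, and
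\begin{equation}\label{asym}
\sup_{x\in\Omega}\Big|(t_*-t)(u,v)(x,t)-Q\Big(\frac{x-x_*}{(t_*-t)^\beta}\Big)\Big|\le C(t_*-t)^\sigma .
\end{equation}
Under (B1) we have $v_0=g_2$. If in addition $b_1(t_*,x_*)>\chi_2$, then $v(x_*,t)\to0$ as $t\to t_*$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] The closest earlier result is \cite{LWZ}, for one species on $\R^3$. Its authors note that their method extends to higher dimensions, and they expect it to extend to bounded domains. From that paper we take the idea of using a very flat profile of the diffusionless equation on a scale $(t_*-t)^\beta$ with $\beta<1/2$. Our stability argument is of the type used in \cite{MRRS}. It requires no symmetry of the solution, the domain or the coefficients.
\item[(2)] Under (B2) or (B3), both species blow up at the same rate. The last assertion of the theorem describes the opposite outcome: pointwise persistence fails in finite time.
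\end{itemize}
\end{remark}

We next combine the two theorems. Define
\[
\mu_0=\begin{cases}\bar\mu&\text{if }\max\{a_2,b_1\}<\min\{a_1,b_2\},\\ \min\{a_1,b_2\}&\text{otherwise.}\end{cases}
\]
All infima below are taken over $\R\times\bar\Omega$.

\begin{theorem}[Sharp threshold]\label{T3}
Let $d_1,d_2>0$ be arbitrary.
\begin{itemize}
\item[(1)] Let $\chi_1=\chi_2=\chi$. If $\theta\chi<\inf\mu_0$, then every solution is global and bounded. If $\theta\chi>\inf\mu_0$, then some solution blows up. For constant $A$, all solutions are global if and only if $\theta\chi\le\mu_0$.
\item[(2)] Let $A$ be constant, with $a_2\ge\min\{a_1,\theta\chi_1\}$ or $b_1\ge\min\{b_2,\theta\chi_2\}$. Then all solutions are global if and only if $\theta\chi_1\le a_1$ and $\theta\chi_2\le b_2$.
\item[(3)] Let all coefficients be constant. All solutions are global on all domains of all dimensions $n\ge3$ if and only if $A$ absorbs $(\chi_1,\chi_2)$.
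\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Two competitors can blow up together although neither can blow up alone. Take $n=3$, $a_1=b_2=1$ and $a_2=b_1=a<1$. Each species alone is bounded for $\chi<3$, but the pair admits blow-up as soon as $\chi>\frac32(1+a)$. Then (B3) holds with $j$ large and $G$ is invertible, so the phenomenon persists on an open set of parameters, including unequal sensitivities.
\item[(2)] For constant $A$ and fixed $n$, one case remains undecided. It is the case where $\chi_1\ne\chi_2$, $a_2<\theta\chi_1\le a_1$, $b_1<\theta\chi_2\le b_2$, and neither Theorem \ref{T1}(1) nor (B3) applies.
\end{itemize}
\end{remark}

Theorem \ref{T3} allows one species to be absent. If both are present, the threshold can change drastically. When $a_1\ne b_1$ and $a_2\ne b_2$, put
\[
\mu_+=\begin{cases}
\bar\mu&\text{if }a_1>b_1,\ a_2<b_2,\\
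b_2&\text{if }a_1>b_1,\ a_2>b_2,\\
a_1&\text{if }a_1<b_1,\ a_2<b_2,\\
\min\{a_1,b_2\}&\text{if }a_1<b_1,\ a_2>b_2.
\end{cases}
\]

\begin{theorem}[Sharp threshold when both species are present]\label{T4}
Let $\chi_1=\chi_2=\chi$, and let $a_1\ne b_1$ and $a_2\ne b_2$ at every point.
\begin{itemize}
\item[(1)] If $\theta\chi>\inf\mu_+$, then some solution with strictly positive data blows up.
\item[(2)] If $d_1=d_2$ and $\theta\chi<\inf\mu_+$, then every solution with $u_0\not\equiv0$ and $v_0\not\equiv0$ is global. For constant $A$, this also holds when $\theta\chi=\mu_+$.
\item[(3)] Let $A$ be constant with $b_1<a_1<\theta\chi<\mu_+$. The conclusion of (2) holds for unequal diffusion rates provided that
\begin{equation}\label{dd}
\frac{(d_1-d_2)^2}{d_1d_2}<\frac{8(n-2)}{n^2\kappa(1+\kappa)},\qquad\text{where }\kappa=\frac{\theta\chi-a_1}{a_1-b_1}.
\end{equation}
\end{itemize}
\end{theorem}

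\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] In a mixture with proportions $\pi=(\pi_1,\pi_2)$, species $i$ suffers the crowding rate $(A\pi)_i$. Call $\pi$ a rest point if the species present have the same rate, and a Nash equilibrium if moreover no absent species has a smaller rate. Then $\mu_0$ is the least rate at a rest point, and $\mu_+$ is the least rate at a Nash equilibrium. Competition inside a forming singularity thus selects the damping that the singularity must overcome.
\item[(2)] Take $n=3$, $d_1=d_2$ and $(a_1,a_2,b_1,b_2)=(2,101,1,100)$. Alone, $u$ can blow up whenever $\chi>6$. With any $v_0\not\equiv0$, however small, every solution is global for $\chi\le300$. By continuous dependence, no estimate in terms of $\|u_0\|_\infty+\|v_0\|_\infty$ can prove this. We use functionals containing a negative power of one density, a device known from activator--inhibitor systems \cite{MT}.
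\item[(3)] For fixed $d_1,d_2$, condition \eqref{dd} holds when $\theta\chi-a_1$ is small. So this prevention of blow-up occurs for every pair of diffusion rates. We do not determine its exact range when $d_1\ne d_2$.
\end{itemize}
\end{remark}

Section 2 treats global existence and contains the proof of Theorem \ref{T1}. In Section 3 we construct singular solutions and prove Theorem \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Sections 4 and 5.

\section{Global existence of classical solutions}

In this section we derive integral estimates and use them to prove Theorem \ref{T1}. Fix a solution and $t_1\in(t_0,T)$. Each of $u,v$ is either positive on $\bar\Omega\times[t_1,T)$ or identically zero; in the latter case the corresponding terms below are dropped. Integrals are over $\Omega$, and $c,C$ denote positive constants independent of $t$. Write
\[
\rho=u+v,\qquad \ell_1=a_1u+a_2v,\qquad \ell_2=b_1u+b_2v.
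\]
Since $\frac d{dt}\int\rho\le C\int\rho-c\int\rho^2$, the mass $\int\rho=\lambda\int w$ is bounded. Elliptic regularity and interpolation then give, for $p>1$ and $\eta>0$,
\begin{equation}\label{lower}
\int\rho^p(1+|\nabla w|)\le\eta\int\rho^{p+1}+C_\eta .
\end{equation}

For $p>1$ and $\kappa>0$, let $H_\kappa(u,v)=u^{p(1+\kappa)}v^{-p\kappa}$. We call the following functions \emph{admissible of degree $p$}:
\begin{itemize}
\item[(i)] $u^p$ and $v^p$;
\item[(ii)] $H_\kappa(u,v)$, if $\chi_1=\chi_2$ and $(d_1-d_2)^2p^2\kappa(1+\kappa)<4(p-1)d_1d_2$;
\item[(iii)] $H_\kappa(\tilde u,\tilde v)$, if $\chi_1=\chi_2$, $d_1=d_2$, and $\tilde u,\tilde v$ are nonzero linear combinations of $u,v$ with constant nonnegative coefficients. We allow $\tilde u=\tilde v$.
\end{itemize}
With $\theta_p=1-1/p$, so that $\theta_{n/2}=\theta$, define
\[
\cD_pH=uH_u(\theta_p\chi_1\rho-\ell_1)+vH_v(\theta_p\chi_2\rho-\ell_2).
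\]

\begin{lemma}\label{L21}
Let $H$ be admissible of degree $p$, and let $\omega(t,x)$ be Lipschitz and bounded above and below by positive constants. Then
\[
\frac d{dt}\int\omega H+c\int|\nabla H^{1/2}|^2\le\int\omega\,\cD_pH+C\int H\big(1+|\nabla\omega||\nabla w|\big).
\]
\end{lemma}

\begin{proof}
Consider (ii), and put $\alpha=p(1+\kappa)$, $\gamma=p\kappa$, $X=\nabla\ln u$ and $Y=\nabla\ln v$. Using $-\Delta w=\rho-\lambda w$ and $uH_u+vH_v=pH$, we obtain
\begin{align*}
\partial_tH={}&\nabla\cdot(d_1H_u\nabla u+d_2H_v\nabla v-\chi_1H\nabla w)-H\mathcal Q+\cD_pH\\
&-(p-1)\chi_1\lambda wH+a_0uH_u+b_0vH_v,
\end{align*}
where
\[
\mathcal Q=d_1\alpha(\alpha-1)|X|^2-(d_1+d_2)\alpha\gamma X\cdot Y+d_2\gamma(\gamma+1)|Y|^2.
\]
Since $(\alpha-1)(\gamma+1)=\alpha\gamma+p-1$, the inequality in (ii) says exactly that $\mathcal Q$ is positive definite. Multiply by $\omega$, integrate, and use $w\ge0$. The term $C\int H(|X|+|Y|)$ produced by $\nabla\omega$ is absorbed by Young's inequality, and $|\nabla H^{1/2}|^2\le CH(|X|^2+|Y|^2)$.

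Case (i) is the same computation with only one gradient. In case (iii), the equations for $\tilde u,\tilde v$ have the same diffusion and drift terms as those for $u,v$. So the computation applies with $X=\nabla\ln\tilde u$ and $Y=\nabla\ln\tilde v$, and we still have $|uH_u|+|vH_v|\le CH$.
\end{proof}

Let $\cZ=L^{(n+2)/2}(\Omega\times(t_1,T))$.

\begin{lemma}\label{L22}\leavevmode
\begin{itemize}
\item[(1)] Let $T<\infty$, and let $H$ be a positive linear combination of admissible functions of degree $p$. If $\cD_pH\le\Phi H$ with $\Phi\in\cZ$, then $\int H$ is bounded. If $p=n/2$, then also $H^{1/p}\in\cZ$.
\item[(2)] If $\|\rho(t)\|_p$ is bounded for some $p>n/2$, then $\rho$ is bounded and $T=\infty$.
\item[(3)] If $T<\infty$, then $\rho\notin\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $f=H^{1/2}$. By Lemma \ref{L21},
\[
\frac d{dt}\int f^2+c\|f\|_{H^1}^2\le\int(C+|\Phi|)f^2.
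\]
The Gagliardo--Nirenberg inequality
\[
\|f\|_{2(n+2)/n}^2\le C\|f\|_{H^1}^{2n/(n+2)}\|f\|_2^{4/(n+2)},
\]
together with the H\"older and Young inequalities, gives
\[
\int|\Phi|f^2\le\frac c2\|f\|_{H^1}^2+C\|\Phi\|_{(n+2)/2}^{(n+2)/2}\|f\|_2^2.
\]
By Gronwall's lemma, $f\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Hence $f\in L^{2(n+2)/n}_{t,x}$, which is the last claim.

(2) Let $r>2$. Since $2p'<2n/(n-2)$, interpolation and the mass bound give
\[
\int(1+\rho)u^r\le C\|u^{r/2}\|_{2p'}^2\le\eta\|\nabla u^{r/2}\|_2^2+C_\eta.
\]
Lemma \ref{L21} then yields $\frac d{dt}\int u^r+\int u^r\le C$, and likewise for $v$. Thus all $L^r$ norms of $\rho$ are bounded, and so is $\nabla w$. For $r>n$ and $0<t\le1$, the Neumann heat semigroup satisfies $\|e^{t\Delta}F\|_\infty\le Ct^{-n/(2r)}\|F\|_r$ and $\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-1/2-n/(2r)}\|F\|_r$; see \cite{Win10}. Duhamel's formula on intervals of length at most one now bounds $\rho$.

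(3) Otherwise we could apply (1) with $H=u^n+v^n$ and $\Phi=C\rho$, and then (2).
\end{proof}

\begin{lemma}\label{L23}
Let $m_{11},m_{22}<0<m_{12},m_{21}$ and $m_{12}m_{21}\le m_{11}m_{22}$. Put $r_0=|m_{11}|/m_{12}$ and $\omega=m_{12}/(|m_{22}|r_0^p)$. Then, for all $u,v\ge0$,
\[
u^p(m_{11}u+m_{12}v)+\omega v^p(m_{21}u+m_{22}v)\le0.
\]
\end{lemma}

\begin{proof}
We have $m_{21}\le|m_{22}|r_0$. So the left side is at most $m_{12}(v-r_0u)(u^p-(v/r_0)^p)$, which is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Suppose that $T<\infty$. Let $p=n/2$ and $m_{ij}=\theta\chi_i-A_{ij}$. If $m_{21}\le0$, then $\cD_pv^p\le0$, so $v\in\cZ$ by Lemma \ref{L22}(1). Then $\cD_pu^p\le Cvu^p$ gives $u\in\cZ$. The case $m_{12}\le0$ is symmetric. If $m_{12},m_{21}>0$, Lemma \ref{L23} gives $\cD_p(u^p+\omega v^p)\le0$, and again $\rho\in\cZ$. Each case contradicts Lemma \ref{L22}(3).

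(2) Choose $p>n/2$ with $\theta_p\chi_i\le\theta\chi_i+\epsilon/4$ for $i=1,2$. Put
\[
m_{ii}=\theta\chi_i+\epsilon/2-A_{ii},\qquad m_{ij}=\max\{\theta\chi_i+\epsilon/2-A_{ij},\eta\}\quad(i\ne j).
\]
Then $m_{ii}\le-\epsilon/2$. For small $\eta>0$ we have $m_{12}m_{21}\le m_{11}m_{22}$ everywhere. Indeed, if both factors on the left exceed $\eta$ this follows from \eqref{absorb}, and otherwise the left side is at most $C\eta$.

The weight $\omega(t,x)$ of Lemma \ref{L23} is Lipschitz and lies between positive constants, and
\[
\cD_pu^p+\omega\,\cD_pv^p\le-\frac{p\epsilon}4\rho\,(u^p+\omega v^p).
\]
By Lemma \ref{L21} and \eqref{lower},
\[
\frac d{dt}\int(u^p+\omega v^p)\le-c\int\rho^{p+1}+C.
\]
Thus $\|\rho\|_p$ is bounded, and Lemma \ref{L22}(2) applies.
\end{proof}

\section{Finite time blow-up}

This section contains the proof of Theorem \ref{T2}, preceded by four lemmas. Translate so that $(t_*,x_*)=(0,0)$, and let $G$ denote its value at this point. Write $(u_1,u_2)=(u,v)$, $\Sigma f=f_1+f_2$, and $\cK=\nabla(-\Delta)^{-1}$ on $\R^n$.

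Under (B1) or (B2) we have $\chi_1|z|<n/2$. We then set $\beta=\chi_1|z|/n+1/(2j)$, with the integer $j$ so large that $\beta<1/2$. In all three cases $(Gz)_1=1$, so $\chi_1|z|>1$ and
\[
\frac1n<\beta<\frac12,\qquad \alpha:=\beta-\max\{\chi_1,\chi_2\}\frac{|z|}n>0.
\]

\begin{lemma}\label{L31}
There is a smooth radial $Q$ with $Q(0)=z$ such that, with $X_i=\beta y+\chi_i\cK\Sigma Q$,
\begin{equation}\label{prof}
Q_i+X_i\cdot\nabla Q_i=Q_i(GQ)_i,\qquad |D^mQ(y)|\le C_m(1+|y|)^{-1/\beta-m}\quad(m\ge0).
\end{equation}
The component $Q_i$ is positive and radially decreasing if $z_i>0$, and vanishes if $z_i=0$. All derivatives of $X_i$ of positive order are bounded, $DX_i\ge\alpha I$, and $\nabla\cdot X_i\le n\beta$.
\end{lemma}

\begin{proof}
For radial $Q$ we have $\cK\Sigma Q=-M(r)y$, where $r=|y|$ and $M(r)=\int_0^1\Sigma Q(r\varsigma)\varsigma^{n-1}d\varsigma$. So we must solve
\begin{equation}\label{ode}
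rQ_i'=\frac{Q_i((GQ)_i-1)}{\beta-\chi_iM},\qquad rM'=\Sigma Q-nM,\qquad (Q,M)(0)=(z,|z|/n).
\end{equation}
Under (B1) or (B2) we take $Q=zP/|z|$. This gives the same system for a single component $P$, with sensitivity $\chi_1$ and with $G$ replaced by the number $1/|z|$. The argument below applies to it unchanged, so we write it for (B3).

In the variable $\ln R$, where $R=r^{2j}$, system \eqref{ode} is autonomous and analytic. Its Jacobian at $(z,|z|/n)$ is block triangular. With $\Lambda=\diag(\beta-\chi_i|z|/n)$, the diagonal blocks are
\[
J=(2j\Lambda)^{-1}\diag(z_1,z_2)\,G\qquad\text{and}\qquad -n/(2j).
\]
By the definition of $\beta$ and the Perron--Frobenius theorem, $Je=e$ for a positive vector $e$. Since $J$ has positive off-diagonal entries, $1$ is its largest eigenvalue and is simple. The corresponding strong unstable manifold is an analytic curve, on which the flow is analytically linearizable. It gives a solution $Q=z-Re+O(R^2)$ that is analytic in $R$, and hence smooth in $y$.

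The functions
\[
h_i=1-(GQ)_i=2j\Lambda_{ii}e_iR/z_i+O(R^2)
\]
are positive for small $r>0$. While they remain positive, $Q_i$ and $M$ are positive and decreasing, $\alpha\le\beta-\chi_iM\le\beta$, and
\[
rh_i'=\sum_m\frac{G_{im}Q_mh_m}{\beta-\chi_mM}\ge-Ch_i.
\]
Hence they never vanish, and the solution exists for all $r$.

Let $\vartheta=\max_iQ_i(\infty)/z_i<1$. For a maximizing index $i$, the sign of the off-diagonal entries gives $(GQ(\infty))_i\le\vartheta(Gz)_i=\vartheta$. Then \eqref{ode} forces $Q_i(\infty)=0$, so $\vartheta=0$. Consequently $rQ_i'/Q_i\to-1/\beta<-2$. It follows that $Q$ and $M$ are $O(r^{-2})$, and therefore $rQ_i'/Q_i=-1/\beta+O(r^{-2})$. This proves the bound in \eqref{prof} for $m=0$. Repeated application of $r\partial_r$ to \eqref{ode} gives the remaining derivative bounds. Finally,
\[
DX_i=(\beta-\chi_iM)I-\chi_iM'\,\frac{y\otimes y}{r}\ge\alpha I,\qquad \nabla\cdot X_i=n\beta-\chi_i\Sigma Q.\qedhere
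\]
\end{proof}

Fix $q=2n/3$, so that $q\ge2$ and $n/2<q<n$. Let $E^m=W^{m,q}(\R^n;\R^2)$, with norm $\|\cdot\|_{(m)}$. Then $Q$ and $y\cdot\nabla Q$ lie in every $E^m$. For $m\ge2$, $W^{m,q}$ is an algebra contained in $W^{m-2,\infty}$. Direct estimation of the kernel and the Calder\'on--Zygmund theorem give
\begin{equation}\label{K}
\|\cK f\|_\infty\le C\|f\|_{(2)},\qquad \|D\cK f\|_{(m)}\le C\|f\|_{(m)}.
\end{equation}
The linearization of the diffusionless equation at $Q$ is
\begin{align*}
(\cL\phi)_i&=-\phi_i-X_i\cdot\nabla\phi_i+(\mathcal C\phi)_i,\\
(\mathcal C\phi)_i&=(GQ)_i\phi_i+Q_i(G\phi)_i-\chi_i\cK\Sigma\phi\cdot\nabla Q_i .
\end{align*}
The transport part generates a strongly continuous group on $E^m$, with core $C_c^\infty$, and $\mathcal C$ is bounded for $m\ge2$. So the same is true of $\cL$. Below, $D^m\phi_i$ is the full tensor of derivatives of order $m$ with its Euclidean norm, and $\|D^m\phi\|_q^q=\sum_i\|D^m\phi_i\|_q^q$.

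\begin{lemma}\label{L32}
There is an integer $N\ge3$ with the following properties.
\begin{itemize}
\item[(1)] For $m\ge N$ and $\phi$ in the domain of $\cL$ in $E^m$,
\[
\sum_i\int|D^m\phi_i|^{q-2}D^m\phi_i\cdot D^m(\cL\phi)_i\le\|D^m\phi\|_q^{q-1}\big(-\|D^m\phi\|_q+C_m\|\phi\|_q\big).
\]
\item[(2)] There are $\sigma_0>0$ and a finite rank projection $\Pi$ on $E^N$, commuting with $e^{s\cL}$, such that $\|e^{s\cL}(I-\Pi)\|\le Ce^{-\sigma_0s}$ for $s\ge0$, and the eigenvalues of $\cL$ on $F=\Pi E^N$ have nonnegative real parts.
\item[(3)] There is a linear map $\iota:F\to C_c^\infty(\R^n;\R^2)$ with $\Pi\iota=I$. Under (B1), its second component is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(1) It suffices to take $\phi\in C_c^\infty$. The tensor $D^m(X_i\cdot\nabla\phi_i)$ is the sum of $X_i\cdot\nabla D^m\phi_i$, of $m$ terms in which $DX_i$ acts on one index of $D^m\phi_i$, and of lower order terms. The scalar product of these $m$ terms with $D^m\phi_i$ is at least $m\alpha|D^m\phi_i|^2$. By \eqref{K}, the nonlocal term has $E^m$ norm at most $C_m\|\phi\|_{(m-1)}$. After an integration by parts, the left side is therefore at most
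\[
\|D^m\phi\|_q^{q-1}\big((C_0-m\alpha)\|D^m\phi\|_q+C_m\|\phi\|_{(m-1)}\big),
\]
with $C_0$ independent of $m$. Choose $N\alpha\ge C_0+2$ and interpolate the last norm.

(2) Let $\phi(s)$ be an orbit of $e^{s\cL}$. Since $\nabla\cdot X_i/q\le3\beta/2<3/4$,
\[
\frac d{ds}\|\phi\|_q\le-\frac14\|\phi\|_q+\|\mathcal C\phi\|_q.
\]
The map $\mathcal C:E^N\to L^q$ is compact, by Rellich's theorem, \eqref{K} and the decay of $Q$. Hence for every $\eta>0$ there are $R,C$ with $\|\mathcal C\phi\|_q\le\eta\|\phi\|_{(N)}+C\|\phi\|_{L^q(B_R)}$. Using (1), we find that the equivalent norm $\mathcal N(\phi)=\|\phi\|_q+(8C_N)^{-1}\|D^N\phi\|_q$ satisfies
\[
\mathcal N(\phi(S))\le e^{-S/16}\mathcal N(\phi(0))+C\int_0^S\|\phi(s)\|_{L^q(B_R)}\,ds.
\]
Orbits that start in the unit ball are bounded in $C^1([0,S]\times\bar B_R)$. So they form a precompact set for the seminorm given by the last integral. For large $S$, the image of the unit ball under $e^{S\cL}$ is thus covered by finitely many balls of radius $1/2$. By Nussbaum's formula \cite{Nu}, the essential spectral radius of $e^{S\cL}$ is less than one. Such a semigroup is quasi-compact, and (2) is the spectral decomposition of quasi-compact semigroups \cite[Section V.3]{EN}.

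(3) Under (B1), the second component of an orbit solves
\[
\partial_s\phi_2+X_2\cdot\nabla\phi_2=(G_{21}Q_1-1)\phi_2.
\]
Since $G_{21}Q_1\le(G_{21}z_1)_+<1$, it decays exponentially in $L^\infty$. For an orbit in $F$, it is also an exponential polynomial whose exponents have nonnegative real parts. Hence it vanishes.

In every case, approximate a basis of $F$ by functions in $C_c^\infty$, keeping zero components zero. This defines a linear map $\iota_0$ with $\Pi\iota_0$ close to $I$. Take $\iota=\iota_0(\Pi\iota_0)^{-1}$.
\end{proof}

Fix $\sigma>0$ with
\[
2\sigma<\min\{\sigma_0,\ \beta/2,\ 1-2\beta\}.
\]
Using the Jordan form, give $F$ a Euclidean norm $|\cdot|$ such that $\langle\cL\xi,\xi\rangle\ge-\frac\sigma2|\xi|^2$. Fix $\delta>0$ with $\bar B_{6\delta}\subset\Omega$, and a cutoff $0\le\zeta\le1$ in $C_c^\infty(B_{4\delta})$ that equals one on $B_{3\delta}$. For $t<0$ put
\[
\tau=-t=e^{-s},\qquad y=x/\tau^\beta,\qquad U_i(y,s)=\tau\zeta(x)u_i(x,t),\qquad \phi=U-Q,
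\]
where $U$ is extended by zero to $\R^n$.

We start at $t_0=-\tau_0=-e^{-s_0}$ with $s_0$ large. From now on, constants are independent of $s_0$ and of the parameter $\xi$ introduced next. Let
\[
\psi(y)=\big(\zeta(\tau_0^\beta y)^2-1\big)Q(y)+\tau_0(\zeta g)(\tau_0^\beta y),\qquad g=(g_1,g_2).
\]
By \eqref{prof}, $\|\psi\|_{(N+2)}\le C\tau_0^{1-3\beta/2}\le Ce^{-2\sigma s_0}$. For $\xi$ in the ball $\mathcal B=\{\xi\in F:|\xi|\le e^{-3\sigma s_0/2}\}$, we take the data
\begin{equation}\label{data}
u_i(x,t_0)=g_i(x)+\zeta(x)\tau_0^{-1}\big[Q+\iota(\xi-\Pi\psi)\big]_i(x/\tau_0^\beta).
\end{equation}
For large $s_0$, the bracket lies between $0$ and $2Q_i$. Thus
\begin{equation}\label{bump}
0\le u_i(x,t_0)-g_i(x)\le C_*|x|^{-1/\beta}\mathbf 1_{B_{4\delta}}(x),
\end{equation}
where $C_*$ depends only on $Q$. Since $1/\beta<n$, the mass is bounded for $t_0\le t<0$, uniformly in $s_0$ and $\xi$. Moreover $\phi(s_0)=\psi+\iota(\xi-\Pi\psi)$, so
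\begin{equation}\label{init}
\Pi\phi(s_0)=\xi,\qquad\|\phi(s_0)\|_{(N+2)}\le Ce^{-3\sigma s_0/2}.
\end{equation}
The solution is smooth in the interior of $\Omega$ up to the initial time. We call it \emph{trapped} on $[s_0,s_1]$ if it exists on this interval and satisfies there
\begin{equation}\label{trap}
\|\phi(s)\|_{(N+2)}\le e^{-\sigma s},\qquad|\Pi\phi(s)|\le e^{-3\sigma s/2}.
\end{equation}

\begin{lemma}\label{L33}
Let $s_0$ be large. While the solution is trapped, $\rho\le C_r$ on $\Omega\setminus B_r$ for each $r\in(0,\delta]$. Moreover, the spatial derivatives of $u,v,w$ of any fixed order are uniformly bounded on $B_{5\delta}\setminus B_{2\delta}$.
\end{lemma}

\begin{proof}
Assume for the moment that $\rho\le\tau^{\sigma-1}$ outside $B_{3\delta}$. This holds strictly at $t_0$. Together with \eqref{prof} and \eqref{trap}, it gives $\rho\le C_r\tau^{\sigma-1}$ outside $B_{r/4}$. The mass bound and local elliptic estimates, up to $\partial\Omega$, give $|\nabla w|\le C_r\tau^{\sigma-1}$ outside $B_{r/2}$. In that region,
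\[
\partial_tu_i\le d_i\Delta u_i-\chi_i\nabla w\cdot\nabla u_i+C_r\tau^{\sigma-1}u_i.
\]
Let $0\le\eta\le1$ be smooth, zero on $B_{r/2}$ and one outside $B_r$. Put $f=\eta^mu_i$, with an integer $m>2/\sigma$. At a positive spatial maximum of $f$ we have $\nabla f=0$ and $\Delta f\le0$. This is also true on $\partial\Omega$, by the Neumann condition. At such a point,
\[
\partial_tf\le C_r\tau^{\sigma-1}\eta^{m-2}u_i=C_r\tau^{\sigma-1}f^{1-2/m}u_i^{2/m}\le C_r\tau^{\sigma-1-2/m}(1+f).
\]
The coefficient is integrable in time, so $f\le C_r$ by \eqref{bump}. For $r=\delta$ and small $\tau_0$, this strictly improves the provisional assumption, which therefore holds throughout.

On $B_{6\delta}\setminus B_\delta$ the solution is now bounded. By \eqref{prof}, all derivatives of the data \eqref{data} are uniformly bounded there as well. Alternating interior elliptic estimates for $w$ with interior heat estimates for $u_i$, on shrinking annuli and up to the initial time, we obtain the derivative bounds.
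\end{proof}

\begin{lemma}\label{L34}
Let $s_0$ be large. While the solution is trapped,
\[
\|\phi(s)\|_{(N+2)}\le Ce^{-3\sigma s/2},\qquad\Big|\frac d{ds}\Pi\phi-\cL\Pi\phi\Big|\le Ce^{-2\sigma s}.
\]
\end{lemma}

\begin{proof}
{\bf Step 1. The rescaled equation.} Write $w=(\lambda-\Delta)^{-1}(\zeta\rho)+\hat w$, with the inverse taken on $\R^n$. Then $\hat w$ is bounded in $L^1(\Omega)$ and $(\lambda-\Delta)\hat w=(1-\zeta)\rho$. By Lemma \ref{L33}, its spatial derivatives of any fixed order are bounded on $B_{4\delta}$. Extend $\hat w$ and the coefficients from $B_{4\delta}$ to $\R^n$, keeping such bounds.

Put $(\gamma_1,\gamma_2)=(a_0,b_0)$, $\varepsilon^2=\lambda\tau^{2\beta}$ and $\nu_i=d_i\tau^{1-2\beta}$. The equation for $\zeta u_i$ becomes
\[
\partial_sU_i+U_i+(\beta y+\chi_i\cK\Sigma U+V_i)\cdot\nabla U_i=\nu_i\Delta U_i+U_i(GU)_i+R_i,
\]
where
\begin{align*}
V_i&=\chi_i\big(\nabla(\varepsilon^2-\Delta)^{-1}-\cK\big)\Sigma U+\chi_i\tau^{1-\beta}\nabla_x\hat w,\\
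R_i&=-\chi_iU_i\,\varepsilon^2(\varepsilon^2-\Delta)^{-1}\Sigma U+\tau U_i(\gamma_i-\chi_i\lambda\hat w)-U_i\big((A-A(0,0))U\big)_i+\tau^2f_i .
\end{align*}
Here $f_i$ collects the terms that contain a derivative of $\zeta$ or the factor $\zeta(1-\zeta)$. It is supported in $3\delta\le|x|\le4\delta$, and its $x$-derivatives are bounded by Lemma \ref{L33}.

{\bf Step 2. The error terms.} Let $\Gamma_1$ and $\Gamma_0$ be the kernels of $(1-\Delta)^{-1}$ and $(-\Delta)^{-1}$. By the divergence theorem,
\[
|\nabla\Gamma_1-\nabla\Gamma_0|(y)=c_n|y|^{1-n}\int_{B_{|y|}}\Gamma_1\le C|y|^{1-n}\min\{1,|y|^2\}.
\]
Both this function and $\Gamma_1$ belong to $L^{q'}$. By scaling, the operators $\nabla(\varepsilon^2-\Delta)^{-1}-\cK$ and $\varepsilon^2(\varepsilon^2-\Delta)^{-1}$ map $W^{m,q}$ into $W^{m,\infty}$ with norms at most $C\varepsilon^{1/2}$ and $C\varepsilon^{3/2}$.

Next, as a function of $y$, $(A-A(0,0))Q_i$ is $O(\tau^\beta)$ in $W^{N+2,\infty}$, because $|y|Q$ is bounded. We use this in $U_iU_m=Q_iU_m+\phi_iQ_m+\phi_i\phi_m$, where the last product is $O(e^{-2\sigma s})$ in $W^{N+2,q}$. Finally, $\|\tau^2f_i\|_{(N+2)}\le C\tau^{2-3\beta/2}$. By the choice of $\sigma$,
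\[
\nu_i+\|V_i\|_{W^{N+2,\infty}}+\|R_i\|_{(N+2)}\le Ce^{-2\sigma s}.
\]
Subtracting \eqref{prof}, we get
\begin{equation}\label{phi}
\partial_s\phi_i=(\cL\phi)_i+\nu_i\Delta\phi_i-Y_i\cdot\nabla\phi_i+S_i,\qquad Y_i=\chi_i\cK\Sigma\phi+V_i.
\end{equation}
The source $S_i=\phi_i(G\phi)_i-V_i\cdot\nabla Q_i+\nu_i\Delta Q_i+R_i$ satisfies $\|S\|_{(N+2)}\le Ce^{-2\sigma s}$. Since $U$ is smooth with compact support, $\phi$ lies in the domain of $\cL$ in every $E^m$, $m\ge2$.

{\bf Step 3. The $E^N$ norm.} By \eqref{K} and \eqref{trap}, $\|\partial_s\phi-\cL\phi\|_{(N)}\le Ce^{-2\sigma s}$. This proves the second assertion. Duhamel's formula, Lemma \ref{L32}(2) and \eqref{init} give $\|(I-\Pi)\phi\|_{(N)}\le Ce^{-3\sigma s/2}$. With \eqref{trap}, we obtain $\|\phi\|_{(N)}\le Ce^{-3\sigma s/2}$.

{\bf Step 4. The highest derivatives.} Let $m=N+2$. Apply $D^m$ to \eqref{phi} and test with $|D^m\phi_i|^{q-2}D^m\phi_i$. The diffusion term is nonpositive. The term $Y_i\cdot\nabla D^m\phi_i$ is controlled by $\|\nabla\cdot Y_i\|_\infty\le Ce^{-\sigma s}$. The product rule in $W^{m-1,q}$ gives
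\begin{align*}
\|D^m(Y_i\cdot\nabla\phi_i)-Y_i\cdot\nabla D^m\phi_i\|_q&\le C\big(\|D\cK\Sigma\phi\|_{(m-1)}+\|V_i\|_{W^{m,\infty}}\big)\|\phi\|_{(m)}\\
&\le Ce^{-2\sigma s}.
\end{align*}
By Lemma \ref{L32}(1) and Step 3,
\[
\frac d{ds}\|D^m\phi\|_q\le-\|D^m\phi\|_q+Ce^{-3\sigma s/2}.
\]
Integration and \eqref{init} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\delta$ so small that the $L^1$ norm of the right side of \eqref{bump} is less than $\epsilon/2$, and then take $s_0$ large. Suppose that, for every $\xi\in\mathcal B$, the solution is trapped only on a bounded maximal interval $[s_0,s(\xi)]$. By \eqref{trap} and Lemma \ref{L33}, it is bounded on that interval and continues beyond it. By Lemma \ref{L34}, the first inequality in \eqref{trap} is strict. Hence the function
\[
\mathcal E(s)=e^{3\sigma s}|\Pi\phi(s)|^2
\]
equals one at $s(\xi)$. At any trapped time at which $\mathcal E=1$, Lemma \ref{L34} gives
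\[
\mathcal E'\ge3\sigma-\sigma-Ce^{-\sigma s/2}>0.
\]
So $s(\xi)$ is the first time at which $\mathcal E=1$, and the crossing is transversal. On compact time intervals, $\phi$ depends continuously on $\xi$ in $E^{N+2}$, by continuous dependence in $C(\bar\Omega)$ and interior regularity. It follows that $s(\xi)$ is continuous and equals $s_0$ on $\partial\mathcal B$. Then
\[
\xi\mapsto e^{3\sigma(s(\xi)-s_0)/2}\,\Pi\phi(s(\xi))
\]
is a continuous retraction of $\mathcal B$ onto $\partial\mathcal B$, which is impossible.

Thus some solution is trapped for all $s\ge s_0$. For this solution, \eqref{asym} follows from \eqref{trap} on $B_{3\delta}$, and from Lemma \ref{L33} and \eqref{prof} elsewhere. Since $z\ne0$, it blows up at $t=0$. Lemma \ref{L33} gives boundedness away from the origin. Under (B1), formula \eqref{data} and Lemma \ref{L32}(3) give $v_0=g_2$.

Finally, assume (B1) and $G_{21}<0$. In the region $|x|\le3\delta$, the function $v$, written in the variables $(y,s)$, satisfies
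\[
\partial_sv+(X_2+Y_2)\cdot\nabla v\le\nu_2\Delta v+(G_{21}Q_1+o(1))v,
\]
where $Y_2$, $\nu_2$ and $o(1)$ tend to zero uniformly as $s\to\infty$. Let $\Psi=1+|y|^2$. Since $X_2\cdot y\ge\alpha|y|^2$ and $Q_1>0$, there is $\eta\in(0,\beta)$ with
\[
X_2\cdot\nabla\Psi-G_{21}Q_1\Psi\ge2\eta\Psi.
\]
So $Ce^{-\eta s}\Psi$ is a supersolution for $s\ge s_1$, if $s_1$ is large. For large $C$, it dominates $v$ at $s_1$ and on $|x|=3\delta$, where $v$ is bounded. Hence $v(0,t)\le C\tau^\eta$.
\end{proof}

\section{The sharp threshold}

Here we prove Theorem \ref{T3}. We begin with two observations.

\begin{lemma}\label{L41}\leavevmode
\begin{itemize}
\item[(1)] The matrix $A$ absorbs $(c,c)$ if and only if $c\le\mu_0$.
\item[(2)] If $a_1<\theta\chi_1$ or $b_2<\theta\chi_2$ at some point, then some solution blows up.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\max\{a_2,b_1\}\ge\min\{a_1,b_2\}$, the first two conditions in \eqref{absorb} imply the third. Otherwise we use the identity
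\[
(a_1-c)(b_2-c)-(c-a_2)(c-b_1)=(a_1+b_2-a_2-b_1)(\bar\mu-c).
\]
Its left side is positive at $c=\max\{a_2,b_1\}$ and negative at $c=\min\{a_1,b_2\}$. So $\bar\mu$ lies between these values, and the claim follows.

(2) By symmetry and continuity, we may assume that $a_1<\theta\chi_1$ at a point of $\R\times\Omega$. If $\chi_2$ is replaced by zero, (B1) holds there. Theorem \ref{T2} with $g_2=0$ gives a solution that blows up and has $v\equiv0$. It solves \eqref{sys} for every $\chi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) The assertions on global existence follow from Lemma \ref{L41}(1) and Theorem \ref{T1}. If $\theta\chi>\inf\mu_0$, then \eqref{absorb} with $c_1=c_2=\theta\chi$ fails somewhere, and hence at a point of $\R\times\Omega$. At that point either Lemma \ref{L41}(2) applies, or $\max\{a_2,b_1\}<\min\{a_1,b_2\}$ and $\bar\mu<\theta\chi$. In the second case (B2) holds, and Theorem \ref{T2} applies.

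(2) Necessity is Lemma \ref{L41}(2). Conversely, the two inequalities and the hypothesis give $(\theta\chi_1-a_2)_+(\theta\chi_2-b_1)_+=0$, so Theorem \ref{T1}(1) applies.

(3) Sufficiency follows from Theorem \ref{T1}(1), since $\theta<1$. Suppose that $A$ does not absorb $(\chi_1,\chi_2)$. If $a_1<\chi_1$ or $b_2<\chi_2$, then Lemma \ref{L41}(2) applies for large $n$. Otherwise $G_{11},G_{22}\le0<G_{12},G_{21}$ and $\det G<0$. Then
\[
z=\frac{(G_{22}-G_{12},\ G_{11}-G_{21})}{\det G}
\]
is positive and satisfies $Gz=(1,1)$. The matrix $\diag(z_1,z_2)G$ has the positive eigenvector $z$, so its larger eigenvalue is $1$. With $j=2$, the number $\beta$ in (B3) therefore tends to $1/4$ as $n\to\infty$. Thus (B3) holds for all large $n$.
\end{proof}

\section{Prevention of blow-up by a competitor}

In this last section we prove Theorem \ref{T4}. We return to the notation of Section 2, with $\chi_1=\chi_2=\chi$ and $u,v>0$ for $t\ge t_1$. We shall use the identity
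\begin{equation}\label{DH}
\cD_pH_\kappa(u,v)=pH_\kappa(u,v)\big[\theta_p\chi\rho-\ell_1+\kappa(\ell_2-\ell_1)\big].
\end{equation}
The first lemma covers the cases in which $v$ holds $u$ in check.

\begin{lemma}\label{L51}
Let $p=n/2$, and suppose that $H_\kappa(u,v)$ is admissible with $\cD_pH_\kappa(u,v)\le0$ on every bounded time interval under consideration. Assume that either
\begin{itemize}
\item[(a)] $\theta\chi<\inf b_2$, or
\item[(b)] $A$ is constant, $d_1=d_2$ and $\theta\chi=b_2<a_2$.
\end{itemize}
Then $T=\infty$.
\end{lemma}

\begin{proof}
Suppose that $T<\infty$. By Lemma \ref{L22}(1), $h=u^{1+\kappa}v^{-\kappa}$ belongs to $\cZ$. Distinguishing $u\le\eta v$ from $u>\eta v$, we see that
\begin{equation}\label{uh}
u\le\eta v+\eta^{-\kappa}h\qquad\text{for every }\eta>0.
\end{equation}
In case (a), this gives $\theta\chi\rho-\ell_2\le Ch$. Hence $\cD_pv^p\le Chv^p$, so $v\in\cZ$, and then $u\in\cZ$ by \eqref{uh}.

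In case (b), choose $K>0$ with $K(a_2-b_2)\ge b_2-b_1+1$, and put $H=(v+Ku)^p$. By \eqref{uh},
\[
\cD_pH\le p(v+Ku)^{p-1}u\big(K(b_2-a_1)u-v\big)\le ChH.
\]
So again $\rho\in\cZ$. Both cases contradict Lemma \ref{L22}(3).
\end{proof}

The next lemma treats a stable mixture whose proportions vary in time and space.

\begin{lemma}\label{L52}
Let $d_1=d_2$, let $a_1>b_1$ and $a_2<b_2$ everywhere, and let $\theta\chi<\inf\bar\mu$. Then $T=\infty$.
\end{lemma}

\begin{proof}
Suppose that $T<\infty$. All choices below are uniform on the compact set $[t_1,T]\times\bar\Omega$. Take $p>n/2$ and $\epsilon>0$ with $\theta_p\chi\le\bar\mu-\epsilon$. With $r_0=(a_1-b_1)/(b_2-a_2)$, we have
\[
\ell_2-\ell_1=(b_2-a_2)(v-r_0u),\qquad\bar\mu\rho-\ell_1=(\bar\mu-a_2)(v-r_0u).
\]
Put $\alpha_1=\bar\mu-a_2+\kappa(b_2-a_2)$ and $\alpha_2=b_2-\bar\mu+\kappa(b_2-a_2)$. By \eqref{DH} and its mirror image,
\begin{equation}\label{pair}
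\begin{aligned}
\cD_pH_\kappa(u,v)&\le pH_\kappa(u,v)\big[-\epsilon\rho+\alpha_1(v-r_0u)\big],\\
\cD_pH_\kappa(v,u)&\le pH_\kappa(v,u)\big[-\epsilon\rho-\alpha_2(v-r_0u)\big].
\end{aligned}
\end{equation}
Fix $\kappa$ so large that $\alpha_1,\alpha_2>0$, and put $\omega=\alpha_1\alpha_2^{-1}r_0^{-p(1+2\kappa)}$. For $\eta\ge0$, define
\[
H^\eta=H_\kappa(u+\eta v,\,v+\eta u)+\omega(t,x)H_\kappa(v+\eta u,\,u+\eta v).
\]
The quantity $\alpha_1H_\kappa(u,v)-\omega\alpha_2H_\kappa(v,u)$ has the sign of $r_0u-v$. Hence \eqref{pair} gives $\cD_pH^0\le-p\epsilon\rho H^0$.

Choose $S$ with $2/S\le r_0\le S/2$. By continuity and homogeneity, we can fix $\eta>0$ such that
\[
\cD_pH^\eta\le-c\rho^{p+1}\qquad\text{for }1/S\le v/u\le S.
\]
For all $u,v>0$, both terms of $H^\eta$ are comparable to $\rho^p$, and $|\cD_pH^\eta|\le C\rho^{p+1}$.

To handle the extreme ratios, consider $H_{\kappa'}(u,Sv)=u^p(u/(Sv))^{p\kappa'}$ with $\kappa'\to\infty$. It satisfies the first inequality in \eqref{pair}, with $\kappa'$ in place of $\kappa$. Consequently $\rho^{-p-1}\cD_pH_{\kappa'}(u,Sv)$
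\begin{itemize}
\item tends to $-\infty$ uniformly for $v/u\le1/S$;
\item is nonpositive for $v/u\le2/S$;
\item is at most $C\kappa'2^{-p\kappa'}$ for $v/u\ge2/S$.
\end{itemize}
The mirror statements hold for $H_{\kappa'}(v,Su)$. Thus, for large $\kappa'$, the function
\[
H=H^\eta+H_{\kappa'}(u,Sv)+H_{\kappa'}(v,Su)
\]
satisfies $\cD_pH\le-c\rho^{p+1}$ for all $u,v>0$.

Apply Lemma \ref{L21} to its four terms. The only term with a variable weight is comparable to $\rho^p$. So, by \eqref{lower},
\[
\frac d{dt}\int H\le C\int H-c\int\rho^{p+1}+C\int\rho^p|\nabla w|\le C\int H+C.
\]
Since $H\ge c\rho^p$, this contradicts Lemma \ref{L22}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By connectedness, $a_1-b_1$ and $a_2-b_2$ have constant signs. So the same line of the definition of $\mu_+$ applies everywhere.

(1) Choose a point of $\R\times\Omega$ at which $\mu_+<\theta\chi$. In the first line of the definition, (B2) holds there. In the other lines, (B1) holds there, possibly after the species are exchanged. Apply Theorem \ref{T2} with $g_1=g_2=1$.

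(2) Let $\theta\chi<\inf\mu_+$. The first line is covered by Lemma \ref{L52}. In the fourth line $\mu_+=\mu_0$, and Theorem \ref{T3}(1) applies. Consider the second line, and suppose that $T<\infty$. On $[t_1,T]\times\bar\Omega$ we have $\ell_2-\ell_1\le-c\rho$, so \eqref{DH} is nonpositive for large $\kappa$. Lemma \ref{L51}(a) gives a contradiction. The third line is symmetric to the second.

It remains to treat constant $A$ with $\theta\chi=\mu_+$. If $\mu_+\le\mu_0$, Theorem \ref{T3}(1) applies. Otherwise $\mu_0=\min\{a_1,b_2\}$, say $\mu_0=a_1<\mu_+$. This excludes the third and fourth lines, so $b_1<a_1$. We treat this case together with (3).

(3) Let $A$ be constant with $b_1<a_1<\theta\chi\le\mu_+$. Take $p=n/2$ and $\kappa$ as in \eqref{dd}. Condition \eqref{dd}, which is automatic when $d_1=d_2$, says that $H_\kappa(u,v)$ is admissible. By the choice of $\kappa$, the coefficient of $u$ in the bracket of \eqref{DH} vanishes. The coefficient of $v$ is
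\[
\theta\chi-a_2+\kappa(b_2-a_2).
\]
If $a_2>b_2$, then $\theta\chi\le\mu_+=b_2$, and this number is negative. If $a_2<b_2$, it equals
\[
\frac{a_1+b_2-a_2-b_1}{a_1-b_1}\,(\theta\chi-\bar\mu)\le0.
\]
In the latter case $\bar\mu$ lies strictly between $b_1$ and $b_2$ and exceeds $b_1$, so $\theta\chi<b_2$. Therefore Lemma \ref{L51}(a) applies unless $\theta\chi=\mu_+=b_2<a_2$. That exception arises only in part (2), where $d_1=d_2$, and it is covered by Lemma \ref{L51}(b).
\end{proof}

\end{document}
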